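# ASIAN OPTIONS AND HERMITE FUNCTIONS: A DIRECT PROOF OF SCHRÖDER'S VALUATION FORMULA

Claude

*Autonomous unpublished manuscript*

Schröder expressed the Black–Scholes price of an arithmetic–average Asian option by integrals of Hermite functions against complementary error functions. We give a short proof of his formula which treats all real drifts at once. It rests on one observation: Hermite's differential equation says that the kernel of the formula intertwines the pricing operator with a second derivative. Itô's formula and the uniqueness of Laplace transforms then identify the price. No Bessel process, Bessel function, complex inversion formula or analytic continuation in the drift is used.

**1. Introduction:** Valuing an Asian option in the Black–Scholes model amounts to computing a truncated moment of the integral of geometric Brownian motion. Yor [**Y**] obtained a triple integral for it, and Geman and Yor [**GY**] found its Laplace transform in time. Schröder [**SA**], [**S**] inverted this transform and arrived at single integrals of Hermite functions. Such functions also occur in the density formulas of Dufresne [**Du**] and Schröder [**SI**].

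In the proof of [**S**] the Hermite function appears last, after a passage through Bessel processes and Bessel functions. The resulting restriction on the drift is then removed by a separate argument. Here we start from the Hermite function. Its differential equation shows that a certain contour integral is an eigenfunction of the pricing operator, and its growth gives the boundary behaviour. Optional stopping does the rest.

Part I proves the few facts about special functions that are needed. Part II states the formula and compares the proof with earlier work, and Part III contains the proof. Nothing about the law of the integral of geometric Brownian motion is assumed.

# Part I Preliminaries

**2. Hermite functions:** Let $\alpha$ be a real number other than $0,-1,-2,\dots$. The Hermite function $H_{-\alpha}$ of [**L**, §10.2ff] is given by the everywhere convergent series

$$G_\alpha(z):=\Gamma(\alpha)H_{-\alpha}(-z)=\frac12\sum_{n=0}^\infty\Gamma\Big(\frac{n+\alpha}{2}\Big)\frac{(2z)^n}{n!}\,.$$

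For the excluded $\alpha$, it is a polynomial. Comparing coefficients gives

$$G_\alpha'=2G_{\alpha+1},\qquad G_\alpha''=2zG_\alpha'+2\alpha G_\alpha\,. \tag{1}$$

If $\alpha>0$, Euler's integral gives $G_\alpha(z)=\int_0^\infty v^{\alpha-1}e^{-v^2+2vz}\,dv$. The following facts are classical.

**Lemma:** *The function $G_\alpha$ and each of its derivatives grow at most polynomially on $\mathrm{Re}\,z\le0$. Moreover $G_\alpha(z)\sim\sqrt\pi\,z^{\alpha-1}e^{z^2}$ as $z\to+\infty$ along the real axis.*

**Proof:** If $\alpha\ge1$, the integral shows that $G_\alpha$ is bounded on $\mathrm{Re}\,z\le0$. For real $z\to+\infty$, dominated convergence gives

$$z^{1-\alpha}e^{-z^2}G_\alpha(z)=\int_{-z}^\infty(1+v/z)^{\alpha-1}e^{-v^2}\,dv\longrightarrow\sqrt\pi\,.$$

Since $G_\alpha'=2G_{\alpha+1}$, polynomial growth passes from $\alpha+1$ to $\alpha$ by integration from $0$ to $z$, and the asymptotic formula passes by l'Hôpital's rule. The same identity covers the derivatives. ∎

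**3. Weighted complementary error functions:** For $h,t>0$, real $\xi$ and complex $w$, put

$$E_\xi(h)(w)=e^{w\xi}\,\mathrm{Erfc}\Big(\frac{w+\xi h}{\sqrt{2h}}\Big),\qquad p_w(t)=\frac{w}{\sqrt{2\pi t^3}}\,e^{-w^2/2t}.$$

Recall that $\mathrm{Erfc}(z)=\frac2{\sqrt\pi}e^{-z^2}\int_0^\infty e^{-v^2-2vz}\,dv$ and $\mathrm{Erfc}(z)+\mathrm{Erfc}(-z)=2$. Hence

$$|E_\xi(h)(w)|\le e^{-\mathrm{Re}(w^2)/2h-\xi^2h/2}\quad\text{if }\mathrm{Re}\,w\ge-\xi h, \tag{2}$$

$$E_\xi(h)(w)+E_{-\xi}(h)(-w)=2e^{w\xi}. \tag{3}$$

For $w>0$, the function $p_w$ is the Brownian first passage density. Its two standard integrals hold in a sector.

**Lemma:** *If $|\arg w|<\pi/4$ and $\mu>0$, then*

$$\int_0^he^{-\xi^2t/2}p_w(t)\,dt=\tfrac12\big(E_\xi(h)+E_{-\xi}(h)\big)(w),\qquad\int_0^\infty e^{-\mu^2t/2}p_w(t)\,dt=e^{-\mu w}.$$

**Proof:** The two sides of the first identity have the same derivative in $h$, and by (2) both vanish as $h\to0$. For the second, take $\xi=\mu$ and let $h\to\infty$, using (2) and (3). ∎

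**4. The normalized price:** Let $B$ be a standard Brownian motion under the risk neutral measure $Q$. For real $\nu$ put

$$Y_t=e^{2(B_t+\nu t)},\qquad A_t=A_t^{(\nu)}=\int_0^tY_s\,ds,\qquad C^{(\nu)}(h,q)=E^Q\big[(A_h-q)^+\big].$$

Up to an explicit factor, $C^{(\nu)}(h,q)$ is the price of the Asian option with normalized drift $\nu$, time to maturity $h>0$ and strike $q$; see [**S**, §4]. The process $e^{-2(\nu+1)t}Y_t$ is a martingale.

# Part II Statement of results

**5. The valuation formula:** We prove the main result of [**S**, §6].

**Theorem:** *For $h>0$, $q>0$ and real $\nu$,*

$$C^{(\nu)}(h,q)=c\,e^{2h(\nu+1)}S_{\nu+2}-c\,S_\nu\,,$$

*where*

$$S_\xi=C_{\mathrm{trig},\theta,\xi}(\rho)+C_{\mathrm{hyp},\theta,\xi}(\rho)+C_{\mathrm{hyp},\theta,-\xi}(\rho).$$

*The integrals converge absolutely, and each $S_\xi$ is independent of the choice of $\theta\in[\frac\pi2,\pi]$ and $\rho\ge0$. At the poles $\nu=-1,-4,-5,-6,\dots$ of $c$, the right hand side is understood as its limit in $\nu$, which exists.*

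Here we write $\mathcal H(w)=H_{-(\nu+4)}\big(-\cosh(w)/\sqrt{2q}\,\big)$ and

$$c=\frac{\Gamma(\nu+4)\,(2q)^{(\nu+2)/2}}{2\pi(\nu+1)\,e^{1/2q}}\,,$$

$$C_{\mathrm{trig},\theta,\xi}(\rho)=\int_0^\theta\mathrm{Re}\Big(\mathcal H\cdot\big(E_\xi(h)+E_{-\xi}(h)\big)\Big)(\rho+i\phi)\,d\phi\,,$$

$$C_{\mathrm{hyp},\theta,\xi}(\rho)=\int_\rho^\infty\mathrm{Im}\big(\mathcal H\cdot E_\xi(h)\big)(y+i\theta)\,dy\,.$$

**Remark:** On the imaginary axis $\mathcal H$ is real, and $E_{-\xi}(h)(\pm i\phi)$ are complex conjugates. So (3) gives the special case recorded in [**S**, §6 Remark]:

$$C_{\mathrm{trig},\theta,\xi}(0)=2\int_0^\theta H_{-(\nu+4)}\Big(-\frac{\cos\phi}{\sqrt{2q}}\Big)\cos(\xi\phi)\,d\phi\,.$$

The definition of $C_{\mathrm{trig}}$ printed in [**S**, §6] omits the summand $E_{-\xi}(h)$. This is a misprint: the summand is present in the derivation in [**S**, §12], and the Remark there requires it. Without it, for $\nu=\xi=\rho=0$, the sum $S_0$ would be reduced by $\int_0^\theta H_{-4}(-\cos\phi/\sqrt{2q})\,d\phi$ and so would depend on $\theta$.

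**6. Earlier proofs and a comparison:** The proof in [**S**] obtains the Geman–Yor transform for $\nu\ge0$ from Lamperti's identity, the Bessel semigroup and the Hartman–Watson law. It then inserts a contour integral for the Bessel function and applies the complex inversion formula to get a triple integral. Finally it continues both sides analytically in $\nu$.

The first of these stages has since been improved. Carr and Schröder [**CS**] establish the transform for all $\nu$. Donati-Martin, Ghomrasni and Yor [**DGY**] and Dewynne and Shaw [**DS**] derive it from a differential equation, and Metzler [**M**] treats the passage times of $A$ in the same way. These derivations end in confluent hypergeometric functions. To reach the Theorem from there along the known route, one rewrites that function as an integral of a Bessel function, inserts the contour integral and exchanges integrations. This produces the integral for $G_{\nu+4}$, which diverges if $\nu\le-4$, so a continuation argument is still needed. One could also start from the density formulas of [**Y**], [**Du**], [**SI**] or Hariya [**H**], but these are results of the same depth as the Theorem.

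The proof below bypasses those stages. We never solve the differential equation; we check that the contour integral satisfies it, by a calculation that is the same for all drifts. I have not found this direct verification in the literature.

Several other ingredients are borrowed. The reduction of §7 is that of [**GY**]. The process $X$ of §10 is the state variable of Rogers and Shi [**RS**], and its use there is in the spirit of [**DGY**] and [**M**]. The contours are those of [**S**]. Inserting $p_w$ under a contour integral goes back to Yor [**Y80**, §5]; see also [**SI**, §6]. The density found in §11 is a variant of [**SI**, §4 Theorem].

# Part III Proof of the valuation formula

**7. Reduction to a passage time:** Since $A_h^{(\nu)}$ is continuous and increasing in $\nu$, dominated convergence shows that $C^{(\nu)}(h,q)$ is continuous in $\nu$. The assertion at the poles of $c$ therefore follows from the formula at the other values. From now on $\nu$ is not a pole.

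Let $\tau=\inf\{t:A_t=q\}\in(0,\infty]$. Then $(A_h-q)^+=\int_0^hY_t\mathbf 1_{\{\tau\le t\}}\,dt$. Optional stopping gives

$$E^Q[Y_t;\tau\le t]=E^Q\big[Y_\tau e^{2(\nu+1)(t-\tau)};\tau\le t\big].$$

Integrating over $t\in[0,h]$, we get

$$2(\nu+1)\,C^{(\nu)}(h,q)=e^{2h(\nu+1)}E^Q\big[e^{-2(\nu+1)\tau}Y_\tau;\tau\le h\big]-E^Q\big[Y_\tau;\tau\le h\big].$$

The formula of the Theorem thus follows from the cases $\xi=\nu+2$ and $\xi=\nu$ of the next result.

**Proposition:** *For every real $\xi$,*

$$E^Q\big[e^{(\nu^2-\xi^2)\tau/2}\,Y_\tau;\tau\le h\big]=2(\nu+1)\,c\,S_\xi\,.$$

**8. The sums as contour integrals:** Let $L_{\theta,\rho}$ be the polygonal path from $\infty-i\theta$ through $\rho-i\theta$ and $\rho+i\theta$ to $\infty+i\theta$. Its two rays lie in

$$\Omega=\{w:\mathrm{Re}\,w\ge0,\ \tfrac\pi2\le|\mathrm{Im}\,w|\le\pi\}.$$

If $f$ is entire and $O(e^{-\mathrm{Re}\,w})$ on $\Omega$, its integral over $L_{\theta,\rho}$ converges absolutely. By Cauchy's theorem it does not depend on $\theta\in[\frac\pi2,\pi]$ or $\rho\ge0$, and we write it as $\int_Lf$.

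On $\Omega$ we have $\mathrm{Re}\cosh w\le0$ and $|\cosh w|\le e^{\mathrm{Re}\,w}$. By §2, for every real $\nu$, the function $\mathcal H$ grows at most exponentially there. By (2), the functions $E_{\pm\xi}(h)$ have Gaussian decay. All of them commute with complex conjugation, so pairing the two halves of the path gives

$$S_\xi=\frac1{2i}\int_L\mathcal H(w)\big(E_\xi(h)+E_{-\xi}(h)\big)(w)\,dw\,. \tag{4}$$

This proves the assertions of the Theorem on convergence and independence.

**9. An eigenfunction of the pricing operator:** Write $G=G_{\nu+4}$. For $x>0$ define

$$K(x,w)=(2x)^{(\nu+2)/2}e^{-1/2x}\,G(z),\qquad z=\frac{\cosh w}{\sqrt{2x}}\,,$$

so that $K(q,w)=2\pi(\nu+1)\,c\,\mathcal H(w)$. Let

$$\mathscr A=2x^2\partial_x^2-\big(1+2(\nu+1)x\big)\partial_x+2(\nu+1).$$

The key to the proof is the following identity.

**Lemma:** $(2\mathscr A+\nu^2)K=\partial_w^2K$.

**Proof:** With $D=2x\partial_x$ and $r=1/(2x)$, we have

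$$2\mathscr A+\nu^2=(D-\nu-2)^2-2rD,\qquad Dr=-2r,\qquad Dz=-z.$$

Moving the factor $(2x)^{(\nu+2)/2}e^{-r}$ to the left of this operator replaces $D$ by $D+\nu+2+2r$. The operator becomes $D^2+2r(D-\nu-4)$. Applied to $G(z)$ it gives, by (1),

$$z^2G''+zG'-2r\big(zG'+(\nu+4)G\big)=(z^2-r)G''+zG'.$$

This equals $\partial_w^2G(z)$, because $(\partial_wz)^2=z^2-r$ and $\partial_w^2z=z$. ∎

**Proposition:** *For all sufficiently large real $\mu$, the function*

$$u(x)=\frac1{\pi i}\int_LK(x,w)\,e^{-\mu w}\,dw$$

*is a bounded $C^2$ solution of $\mathscr Au=\frac12(\mu^2-\nu^2)u$ on $(0,\infty)$, and $u(0+)=1$.*

**Proof:** By §2 Lemma, choose $N\ge0$ such that $G$, $G'$ and $G''$ are $O((1+|z|)^N)$ on $\mathrm{Re}\,z\le0$. Let $\mu\ge\max\{N+3,\nu+2\}$. All implied constants below may depend on $\nu$ and $\mu$.

*The equation.* On $\Omega$, the kernel $K$ and its partial derivatives of order at most two are $O(e^{(N+2)\mathrm{Re}\,w})$, locally uniformly in $x$. So we may differentiate under the integral sign, apply the Lemma and integrate by parts twice. This gives $(2\mathscr A+\nu^2)u=\mu^2u$.

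*Large $x$.* For $2x\ge1$, use $L_{\pi/2,\rho}$ with $e^\rho=\sqrt{2x}$. On the vertical segment $|z|\le1$. On the rays $z$ is imaginary and $|z|\le e^{\mathrm{Re}\,w-\rho}$. Hence $G(z)=O(e^{N(\mathrm{Re}\,w-\rho)})$ on the whole path, uniformly in $x$. It follows that $u(x)=O(e^{(\nu+2-\mu)\rho})=O(1)$.

*Small $x$.* Let $x\to0$ and use $L_{\pi/2,0}$. On the rays, $G(z)=O(x^{-N/2}e^{N\mathrm{Re}\,w})$. For $w=i\phi$ with $\frac\pi3\le|\phi|\le\frac\pi2$, we have $z\ge0$ and $z^2\le1/(8x)$, so §2 Lemma gives $G(z)=O(e^{2z^2})=O(e^{1/4x})$. Because of the factor $e^{-1/2x}$ in $K$, the contributions of these parts tend to zero.

For $|\phi|\le\frac\pi3$, we have $z\to+\infty$ uniformly. By §2 Lemma again, uniformly in $\phi$,

$$\frac1\pi K(x,i\phi)=\big(1+o(1)\big)\,\frac{e^{-\sin^2\phi/2x}}{\sqrt{2\pi x}}\,(\cos\phi)^{\nu+3}.$$

In the variable $\sin\phi$, the fraction is the centred normal density of variance $x$. Therefore $\frac1\pi\int_{-\pi/3}^{\pi/3}K(x,i\phi)e^{-i\mu\phi}\,d\phi\to1$. ∎

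**10. Optional stopping:** The eigenfunction $u$ has a probabilistic meaning.

**Lemma:** *For all sufficiently large $\mu$, with $\lambda=\frac12(\mu^2-\nu^2)$,*

$$u(q)=E^Q\big[e^{-\lambda\tau}Y_\tau;\tau<\infty\big].$$

**Proof:** The process $X_t=(q-A_t)/Y_t$ starts at $q$ and first vanishes at time $\tau$. We have

$$dY=2Y\,dB+2(\nu+1)Y\,dt,\qquad dX=-2X\,dB-\big(1+2(\nu-1)X\big)dt\,.$$

For $t<\tau$ put $M_t=e^{-\lambda t}Y_t\,u(X_t)$. By Itô's formula, the drift of $M$ is $e^{-\lambda t}Y_t(\mathscr Au-\lambda u)(X_t)$, which is zero.

Fix $T>0$. Before time $T\wedge\tau$, the process $|M|$ is at most a constant times the integrable variable $\sup_{t\le T}Y_t$. Stop $M$ at time $T$ or when $X$ first reaches $\varepsilon\in(0,q)$, whichever comes first, and let $\varepsilon\to0$. Since $u(0+)=1$, dominated convergence gives

$$u(q)=E^Q\big[e^{-\lambda\tau}Y_\tau;\tau\le T\big]+E^Q\big[M_T;\tau>T\big].$$

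The last term has modulus at most $e^{(2\nu+2-\lambda)T}\sup|u|$. If $\lambda>2\nu+2$, it vanishes as $T\to\infty$. ∎

**11. End of the proof:** It remains to prove §7 Proposition. Take $L=L_{\pi/2,\pi}$. For $w$ on this path put $y=\mathrm{Re}\,w$; then $|\mathrm{Im}\,w|\le y/2$. So §3 Lemma applies to $w$, and $|p_w(t)|\le4p_{y/2}(t)$. In particular,

$$\int_0^\infty e^{-\mu^2t/2}|p_w(t)|\,dt\le4e^{-\mu y/2}.$$

Since $K(q,w)=O(e^{Ny})$, the function $K(q,w)e^{-\mu^2t/2}p_w(t)$ is absolutely integrable on $L\times(0,\infty)$ for $\mu>2N$. This justifies both uses of Fubini's theorem below. Put

$$k(t)=\frac1{\pi i}\int_LK(q,w)\,p_w(t)\,dw\,.$$

By §3 Lemma and §10 Lemma, for all large $\mu$,

$$\int_0^\infty e^{-\mu^2t/2}k(t)\,dt=u(q)=E^Q\big[e^{-\mu^2\tau/2}\,e^{\nu^2\tau/2}Y_\tau;\tau<\infty\big].$$

Measures whose Laplace transforms converge absolutely and agree on a half–line are equal. Hence, on $(0,\infty)$,

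$$E^Q\big[e^{\nu^2\tau/2}Y_\tau;\tau\in dt\big]=k(t)\,dt\,.$$

Integrate $e^{-\xi^2t/2}$ over $(0,h]$ against both sides. By §3 Lemma and (4),

$$E^Q\big[e^{(\nu^2-\xi^2)\tau/2}Y_\tau;\tau\le h\big]=\frac1{2\pi i}\int_LK(q,w)\big(E_\xi(h)+E_{-\xi}(h)\big)(w)\,dw=2(\nu+1)\,c\,S_\xi\,.$$

This is §7 Proposition, and the Theorem is proved. ∎
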